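\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\oK}{\overline{K}}

\begin{document}

\title[False Eisenstein series and the Legendre relation]{On the false Eisenstein series of higher rank and the Legendre relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Chen and Gezmi\c{s} which expresses the false Eisenstein series of rank $r\geq 2$ through quasi-periods of a Drinfeld module. Quasi-periods have zero derivative on the Drinfeld period domain, so the formula is the logarithmic derivative of the Legendre relation. We prove that relation, with its exact constant, from a partial fraction expansion. We also shorten the deduction of transcendence at CM points.
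\end{abstract}

\maketitle

\section{Introduction}

Let $A=\FF_q[\theta]$ be the polynomial ring over a field with $q$ elements, $K$ its fraction field and $K_\infty=\FF_q((1/\theta))$. We write $\CC_\infty$ for a completed algebraic closure of $K_\infty$, with $|\theta|=q$, and $\oK\subset\CC_\infty$ for the field of elements algebraic over $K$. We fix $\beta\in\oK$ with $\beta^{q-1}=-\theta$, and with it the Carlitz period
\[
\tpi:=\theta\beta\prod_{i\geq 1}\big(1-\theta^{1-q^i}\big)^{-1}.
\]

For $r\geq 2$, the points of the Drinfeld period domain $\Omega^r$ are the vectors $\zz=(z_1,\dots,z_r)^{\intercal}\in\CC_\infty^r$ with $K_\infty$-linearly independent entries and $z_r=1$. Such a point determines a lattice $\Lambda=Az_1+\dots+Az_r$, its exponential function $e$, and a Drinfeld module $\phi$. The leading coefficient of $\phi_\theta$ is the \textit{discriminant} $\Delta_r(\zz)$. For $j\geq 1$, the \textit{quasi-periodic function} $F_j$ is the entire function without linear term such that
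\begin{equation}\label{E:qp}
F_j(\theta x)-\theta F_j(x)=e(x)^{q^j}.
\end{equation}

In rank two, Gekeler introduced the false Eisenstein series in \cite[Sec.~8]{Gek88} and expressed it through a quasi-period in \cite[Thm.~7.10]{Gek89}. Chen and Gezmi\c{s} \cite{CG22a} extended both results to arbitrary rank by means of the function
\[
E_r:=\tpi^{-1}\Delta_r^{-1}\frac{\partial\Delta_r}{\partial z_1}.
\]
Our purpose is to give a simple proof of their main theorem, which we obtain below as a case of Theorem~\ref{T:der}. In its statement, $h_r$ is the $h$-function of Gekeler (see \S2.3).

\begin{theorem}[Chen--Gezmi\c{s}]\label{T:1}
The function $E_r:\Omega^r\to\CC_\infty$ is rigid analytic, and for every $\zz\in\Omega^r$,
\[
E_r(\zz)=\tpi^{-1+q+\dots+q^{r-1}}h_r(\zz)\det\begin{pmatrix}
F_1(z_2)&\dots&F_{r-1}(z_2)\\
\vdots&&\vdots\\
F_1(z_r)&\dots&F_{r-1}(z_r)
\end{pmatrix}.
\]
\end{theorem}

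The idea is as follows. Let $P$ be the period matrix, whose $i$-th row is $(z_i,F_1(z_i),\dots,F_{r-1}(z_i))$. By the Legendre relation, $\Delta_r$ is a constant multiple of $(\det P)^{1-q}$, so $\Delta_r$ and $\det P$ have the same logarithmic derivative. Each $F_j(z_i)$ is a convergent sum of $q$-th powers of analytic functions of $\zz$, so its derivative is zero. Hence $\partial(\det P)/\partial z_1$ is the cofactor of $z_1$, which is the determinant in Theorem~\ref{T:1}.

The proof in \cite{CG22a} goes instead through the expansion of $E_r$ at infinity. That expansion is computed from Basson's product formula \cite{Bas17} and matched with a specialization of an Eisenstein series over the Tate algebra. The Eisenstein series is evaluated in \cite[Sec.~3]{CG22a} using a formula of Pellarin \cite[Sec.~8]{Pel19}, an invertibility theorem from \cite{GP19}, a reduction to lower rank, estimates at the boundary of $\Omega^r$, and two results of \cite{BBP}: the algebraic independence of the first coefficients of $e$, and the vanishing of modular forms of negative weight. Ferraro \cite{Fer25} later obtained the underlying identity for the Eisenstein series from a duality theory for $\phi$ and its adjoint. His theorem can replace much of \cite[Sec.~3]{CG22a}, but the determinant computation there and the comparison with $E_r$ at infinity are still required.

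We use none of these results, nor any modularity property. Our inputs for Theorem~\ref{T:1} are the basic properties of $e$, Moore's determinant formula and the standard affinoid covering of $\Omega^r$. In particular, we prove the Legendre relation rather than quote it.

The same point of view shortens the proof of the second result of \cite{CG22a}, contained in Theorem~\ref{T:trans} below. Recall that $\zz$ is a \textit{CM point} when the endomorphism ring of $\phi$ has rank $r$ over $A$.

\begin{theorem}[Chen--Gezmi\c{s}]\label{T:2}
At a CM point of $\Omega^r$, the value of $E_r$ is either zero or transcendental over $\oK$.
\end{theorem}

The paper is arranged as follows. In \S2, we collect definitions and their immediate consequences. In \S3, we prove the Legendre relation, and we recover along the way the formula of \cite[Sec.~3]{CG22a} for the Eisenstein series. In \S4, we differentiate the relation to obtain Theorem~\ref{T:1}. In \S5, we deduce Theorem~\ref{T:2} from the algebraic independence theorem of Chang and Papanikolas \cite{CP12}, on which the original proof also rests.

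\begin{remark}
Several ingredients have earlier sources. The Legendre relation, and the idea of deriving it from a difference equation for a determinant, are due to Anderson; see \cite{Gek89}, \cite[Lem.~2.3]{Pel14}, \cite{Per14} and \cite[Sec.~3.1]{CG22a}. The statement of Lemma~\ref{L:pair} is known from \cite{Pel12} in rank two and from \cite{CG22a} and \cite{Fer25} in general. The power sums of torsion points in our proof of it also occur in the work of Hu, Yau and Yu \cite{HYY26} on Pellarin's identity. The matrix of twisted Eisenstein series in \S3 was studied by Perkins \cite[Sec.~4]{Per14}. Finally, Lemma~\ref{L:zero} is an analytic counterpart of Gekeler's Gauss--Manin connection \cite{Gek90}. What we contribute is the short route through these facts to the theorems.
\end{remark}

\section{Preliminaries and Background}

In this section and the next, $z_1,\dots,z_r\in\CC_\infty$ are fixed $K_\infty$-linearly independent elements, and we do not require $z_r=1$. We put $\Lambda:=Az_1+\dots+Az_r$ and $N:=1+q+\dots+q^{r-1}$.

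\subsection{The exponential and Anderson generating functions}
We use the following standard facts \cite[Ch.~4]{Gos96}. A bounded set contains only finitely many points of $\Lambda$. The function
\[
e(x):=x\prod_{0\neq\lambda\in\Lambda}\Big(1-\frac{x}{\lambda}\Big)
\]
is entire and $\FF_q$-linear, with kernel $\Lambda$ and derivative $1$. Thus
\begin{equation}\label{E:recip}
\frac{1}{e(x)}=\sum_{\lambda\in\Lambda}\frac{1}{x+\lambda},\qquad x\notin\Lambda.
\end{equation}
For $0\neq a\in A$, we have $e(ax)=\phi_a(e(x))$, where $\phi_a(Y)=aY+\cdots$ is an $\FF_q$-linear polynomial of degree $q^{r\deg a}$. Its roots are the distinct elements $e(\mu/a)$ for $\mu\in\Lambda/a\Lambda$. We write
\[
\phi_\theta(Y)=\theta Y+g_1Y^q+\dots+g_{r-1}Y^{q^{r-1}}+\Delta_rY^{q^r}.
\]

The \textit{Tate algebra} $\TT$ consists of the series $f=\sum c_nt^n\in\CC_\infty[[t]]$ with $c_n\to0$. It is complete for the norm $\max|c_n|$. The twist $f\mapsto f^{(j)}:=\sum c_n^{q^j}t^n$ is a ring endomorphism of $\TT$. For $f\in\TT$, we have $f^{(1)}=f$ if and only if $f\in\FF_q[t]$.

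The \textit{Anderson generating function} of $\lambda\in\Lambda$ is
\[
s(\lambda):=\sum_{n\geq0}e\Big(\frac{\lambda}{\theta^{n+1}}\Big)t^n\in\TT
\]
(see \cite[Sec.~4.2]{Pel08}), and we abbreviate $s_i:=s(z_i)$. Since $e(\lambda)=0$, we have $s(\theta\lambda)=ts(\lambda)$, and hence $s(a\lambda)=a(t)s(\lambda)$ for $a\in A$. Applying $\phi_\theta$ to each coefficient of $s(\lambda)$ also gives $s(\theta\lambda)$. Therefore
\begin{equation}\label{E:diff}
(t-\theta)s(\lambda)=g_1s(\lambda)^{(1)}+\dots+g_{r-1}s(\lambda)^{(r-1)}+\Delta_rs(\lambda)^{(r)}.
\end{equation}
We also need the \textit{Anderson--Thakur function}
\[
\omega:=\beta\prod_{i\geq0}\Big(1-\frac{t}{\theta^{q^i}}\Big)^{-1}\in\TT^\times.
\]
The product shows that $(\omega/\beta)^{(1)}=(1-t/\theta)\,\omega/\beta$, and that the series $(\theta-t)\omega$ converges at $t=\theta$ to $\tpi$.

\subsection{The period matrix}
For $j\geq1$, we have
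\begin{equation}\label{E:F}
F_j(x)=\sum_{n\geq0}\theta^ne\Big(\frac{x}{\theta^{n+1}}\Big)^{q^j}.
\end{equation}
Indeed, this series converges uniformly on bounded sets, has no linear term and satisfies \eqref{E:qp}, while two entire solutions of \eqref{E:qp} differ by a constant multiple of $x$. For $\lambda\in\Lambda$, the power series $s(\lambda)^{(j)}$ and $(\theta-t)s(\lambda)$ converge at $t=\theta$, with
\begin{equation}\label{E:values}
s(\lambda)^{(j)}\big|_{t=\theta}=F_j(\lambda),\qquad \big((\theta-t)s(\lambda)\big)\big|_{t=\theta}=\lambda.
\end{equation}
The first equality is \eqref{E:F}. In the second, the partial sums telescope to $\theta^{n+1}e(\lambda/\theta^{n+1})$, which tends to $\lambda$. We set
\[
P:=\begin{pmatrix}
z_1&F_1(z_1)&\dots&F_{r-1}(z_1)\\
\vdots&\vdots&&\vdots\\
z_r&F_1(z_r)&\dots&F_{r-1}(z_r)
\end{pmatrix},\qquad
\cF:=\begin{pmatrix}
s_1&s_1^{(1)}&\dots&s_1^{(r-1)}\\
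\vdots&\vdots&&\vdots\\
s_r&s_r^{(1)}&\dots&s_r^{(r-1)}
\end{pmatrix},
\]
and denote the $(i,1)$-cofactor of $P$ by $Q_i$.

\subsection{The $h$-function of Gekeler}
Call a non-zero $\mu\in\FF_q^r$ \textit{monic} if its last non-zero entry is $1$. By Moore's formula \cite[Sec.~1.3]{Gos96}, the constant term of $\det\cF$ is
\[
M:=\det\big(e(z_i/\theta)^{q^{j-1}}\big)_{1\leq i,j\leq r}
=\prod_{\mu\text{ monic}}e\Big(\frac{\mu_1z_1+\dots+\mu_rz_r}{\theta}\Big)\neq0.
\]
Gekeler's modular form $h_r$ \cite{Gek17}, normalized as in \cite[Sec.~3]{CG22b}, is
\begin{equation}\label{E:h}
h_r:=\tpi^{-N}\beta\prod_{\mu\text{ monic}}\ \sum_{\lambda\in\Lambda}\frac{1}{\theta^{-1}(\mu_1z_1+\dots+\mu_rz_r)+\lambda}
=\frac{\beta}{\tpi^{N}M},
\end{equation}
where the last equality is \eqref{E:recip}.

\begin{remark}
The product printed in \cite[Sec.~2.3]{CG22a} equals $(-1)^{1+r(r-1)/2}\tpi^Nh_r$. The normalization used in the theorems of that paper is the one fixed by the formula $\det\cF=\tpi^{-N}h_r^{-1}\omega$ of \cite[Sec.~3.1]{CG22a}. By Theorem~\ref{T:Leg} below, this is exactly \eqref{E:h}.
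\end{remark}

\section{The Legendre relation}

The aim of this section is the following result.

\begin{theorem}\label{T:Leg}
We have $\Delta_r=(-1)^r\theta M^{1-q}$, $\det\cF=M\omega/\beta$ and
\[
\det P=\frac{\tpi M}{\beta}=\frac{\tpi^{1-N}}{h_r}.
\]
\end{theorem}

The one point that needs an argument beyond \eqref{E:diff} is that $\det\cF$ is a unit of $\TT$. For this we use the Eisenstein series
\[
\cE_i:=\sum_{0\neq(a_1,\dots,a_r)\in A^r}\frac{a_i(t)}{a_1z_1+\dots+a_rz_r},\qquad 1\leq i\leq r.
\]
They converge in $\TT$, because the numerators have norm at most $1$ and the denominators tend to infinity.

\begin{lemma}\label{L:pair}
We have $(\cE_1,\dots,\cE_r)\,\cF=\big((t-\theta)^{-1},0,\dots,0\big)$.
\end{lemma}

\begin{proof}
Let $0\leq j\leq r-1$. Since $\sum_ia_i(t)s_i=s(\sum_ia_iz_i)$, we have
\[
\sum_{i=1}^r\cE_is_i^{(j)}=\sum_{0\neq\lambda\in\Lambda}\frac{s(\lambda)^{(j)}}{\lambda}.
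\]
Fix $n\geq0$ and put $a=\theta^{n+1}$. The coefficient of $t^n$ in this series is
\[
c_n=\sum_{0\neq\lambda\in\Lambda}\frac{e(\lambda/a)^{q^j}}{\lambda}
=\sum_{\substack{\phi_a(y)=0\\y\neq0}}\frac{y^{q^j}}{ay}.
\]
Here we have grouped the terms by their class modulo $a\Lambda$. The zero class contributes nothing. On any other class, $y=e(\lambda/a)$ is constant and $\sum1/\lambda=1/(ay)$ by \eqref{E:recip}. Now $q^j<\deg\phi_a$ and $\phi_a'(Y)=a$, so we have the partial fraction expansion
\[
\frac{Y^{q^j}}{\phi_a(Y)}=\sum_{\substack{\phi_a(y)=0\\y\neq0}}\frac{y^{q^j}}{a(Y-y)}.
\]
At $Y=0$ the right side is $-c_n$, while the left side is $1/a$ if $j=0$ and $0$ otherwise. As $-\sum_{n\geq0}t^n/\theta^{n+1}=(t-\theta)^{-1}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Leg}]
Put $D:=\det\cF$, and let $\mathcal{G}$ be the matrix with rows $(\cE_1^{(k)},\dots,\cE_r^{(k)})$ for $0\leq k\leq r-1$. For $k\leq j\leq r-1$, we have
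\[
\sum_i\cE_i^{(k)}s_i^{(j)}=\Big(\sum_i\cE_is_i^{(j-k)}\Big)^{(k)}.
\]
By Lemma~\ref{L:pair}, the matrix $\mathcal{G}\cF$ is therefore lower triangular, with diagonal entries $(t-\theta^{q^k})^{-1}\in\TT^\times$. Hence $D\in\TT^\times$.

Substituting \eqref{E:diff} in the last column of the determinant $D^{(1)}$ gives
\[
\Delta_rD^{(1)}=(-1)^{r-1}(t-\theta)D.
\]
At $t=0$ this reads $\Delta_rM^q=(-1)^r\theta M$, which is the first assertion. Dividing one equation by the other, we get $(D/M)^{(1)}=(1-t/\theta)D/M$. The function $\omega/\beta$ satisfies the same equation, so the unit $c:=\beta D/(M\omega)$ of $\TT$ is fixed by twisting. Thus both $c$ and $c^{-1}$ lie in $\FF_q[t]$, and $c=c(0)=1$. This is the second assertion.

Finally, multiply the first column of $\cF$ by $\theta-t$ and put $t=\theta$. By \eqref{E:values} we obtain $P$, so $\det P$ is the value of $(\theta-t)M\omega/\beta$ at $t=\theta$. This value is $\tpi M/\beta$, which equals $\tpi^{1-N}/h_r$ by \eqref{E:h}.
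\end{proof}

\begin{remark}
By \eqref{E:h}, the first assertion of Theorem~\ref{T:Leg} is the known relation $\Delta_r=(-1)^{r-1}\tpi^{q^r-1}h_r^{q-1}$. Also, if $C_{i1}$ is the $(i,1)$-cofactor of $\cF$, then Lemma~\ref{L:pair} and Cramer's rule give
\[
\cE_i=\frac{C_{i1}}{(t-\theta)\det\cF}=\frac{\tpi^Nh_r}{(t-\theta)\omega}\,C_{i1},\qquad 1\leq i\leq r.
\]
This is the main result of \cite[Sec.~3]{CG22a}.
\end{remark}

\section{The function $E_r$}

We now let $\zz$ vary in $\Omega^r$ and write $\partial_k:=\partial/\partial z_k$ for $1\leq k\leq r-1$. Note that $F_j(z_i)$ depends on $\zz$ both through its argument and through the lattice. The rigid structure of $\Omega^r$ is given by the admissible covering by the affinoids $\Omega^r_m$, $m\geq1$, defined by
\begin{equation}\label{E:cover}
|a_1z_1+\dots+a_rz_r|\geq q^{-m}\max_l|a_l|\,\max_l|z_l|\quad\text{for all }a_1,\dots,a_r\in K_\infty
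\end{equation}
(see \cite[Sec.~1]{SS91} or \cite[Prop.~3.4]{BBP}). Since $z_r=1$, we have $1\leq\max_l|z_l|\leq q^m$ on $\Omega^r_m$. By the ultrametric inequality, $\Omega^r_m$ contains the polydisc of radius $q^{-m-1}$ about each of its points.

\begin{lemma}\label{L:zero}
For $1\leq i\leq r$ and $j\geq1$, the function $\zz\mapsto F_j(z_i)$ is rigid analytic on $\Omega^r$, and it is annihilated by every $\partial_k$.
\end{lemma}

\begin{proof}
For $n\geq0$, consider
\[
x_n(\zz):=e\Big(\frac{z_i}{\theta^{n+1}}\Big)=\frac{z_i}{\theta^{n+1}}\prod_{0\neq(a_1,\dots,a_r)\in A^r}\Big(1-\frac{z_i}{\theta^{n+1}(a_1z_1+\dots+a_rz_r)}\Big).
\]
By \eqref{E:cover}, the fraction inside the product has absolute value at most $q^{m-n-1}/\max_l|a_l|$ on $\Omega^r_m$. So the product converges uniformly there, and $x_n$ is rigid analytic. For $n\geq m$, every factor of the product has absolute value $1$, whence $|x_n|\leq q^{m-n-1}$. It follows that the series $F_j(z_i)=\sum_n\theta^nx_n^{q^j}$ converges uniformly on $\Omega^r_m$. Its sum is thus rigid analytic, and by Cauchy's estimates on polydiscs it can be differentiated term by term. Each term has derivative zero, because $q^j=0$ in $\CC_\infty$.
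\end{proof}

Put $E_r^{[k]}:=\tpi^{-1}\Delta_r^{-1}\partial_k\Delta_r$, so that $E_r=E_r^{[1]}$. Theorem~\ref{T:1} is the case $k=1$ of the next result.

\begin{theorem}\label{T:der}
For $1\leq k\leq r-1$, the function $E_r^{[k]}$ is rigid analytic on $\Omega^r$, and
\[
E_r^{[k]}=\frac{Q_k}{\tpi\det P}=\tpi^{N-2}h_rQ_k.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{L:zero}, each $Q_i$ is rigid analytic and $\partial_kQ_i=0$. Hence $\det P=z_1Q_1+\dots+z_rQ_r$ is rigid analytic and $\partial_k\det P=Q_k$. By Theorem~\ref{T:Leg}, $\det P$ vanishes nowhere and $\Delta_r$ is a non-zero constant multiple of $(\det P)^{1-q}$. Therefore
\[
\frac{\partial_k\Delta_r}{\Delta_r}=(1-q)\frac{\partial_k\det P}{\det P}=\frac{Q_k}{\det P}=\tpi^{N-1}h_rQ_k,
\]
and this function is rigid analytic.
\end{proof}

\section{Transcendence at CM points}

Let $\zz\in\Omega^r$ be a CM point. As in \cite{Cha12} and \cite[Sec.~6]{CG22a}, we rescale the lattice. A Drinfeld module with complex multiplication is isomorphic to one defined over $\oK$ \cite[Prop.~6.2]{Ham03}, so there is $w\in\CC_\infty^\times$ such that the Drinfeld module of $w\Lambda$ has coefficients in $\oK$. Let $P'$, $Q_k'$ and $M'$ be the objects of \S2 for the basis $wz_1,\dots,wz_r$, and let $(\xi_1,\dots,\xi_r)$ be the last row of $P'$. Note that $\xi_1=w$. The next lemma is known \cite[Sec.~3]{BP02}, and we include a proof for completeness.

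\begin{lemma}\label{L:CM}
Every entry of $P'$ is a $\oK$-linear combination of $\xi_1,\dots,\xi_r$.
\end{lemma}

\begin{proof}
In this proof $s(\cdot)$ refers to the lattice $w\Lambda$. Put $f:=s(w)$, and let $V$ be the $\oK[t]$-module spanned by $(\theta-t)f,f^{(1)},\dots,f^{(r-1)}$. By \eqref{E:diff} and its twists, $V$ contains $f^{(j)}$ for all $j\geq1$. By \eqref{E:values}, evaluation at $t=\theta$ maps $V$ into $\oK\xi_1+\dots+\oK\xi_r$.

The ring $\{\alpha\in\CC_\infty:\alpha\Lambda\subset\Lambda\}$ has rank $r$ over $A$, and it lies in $\Lambda$ because $1\in\Lambda$. So, given $i$, it contains $az_i$ for some non-zero $a\in A$. The corresponding endomorphism $\sum_lb_lY^{q^l}$ of the Drinfeld module of $w\Lambda$ is defined over $\oK$, as that module is, and
\[
a(t)s(wz_i)=s(az_iw)=\sum_lb_lf^{(l)}.
\]
Hence $a(t)(\theta-t)s(wz_i)$ and $a(t)s(wz_i)^{(j)}$ for $j\geq1$ lie in $V$. We conclude by putting $t=\theta$.
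\end{proof}

\begin{theorem}\label{T:trans}
For $1\leq k\leq r-1$, the value $E_r^{[k]}(\zz)$ is either zero or transcendental over $\oK$.
\end{theorem}

\begin{proof}
By \cite[Thm.~1.2.2]{CP12}, if a Drinfeld module of rank $r$ over $\oK$ has an endomorphism ring of rank $d$, then the entries of its period matrix generate a field of transcendence degree $r^2/d$ over $\oK$. Here $d=r$, so Lemma~\ref{L:CM} shows that $\xi_1,\dots,\xi_r$ are algebraically independent over $\oK$.

The exponential of $w\Lambda$ is $x\mapsto we(x/w)$. By \eqref{E:F}, the $j$-th column of $P'$ is thus $w^{q^{j-1}}$ times that of $P$. Theorem~\ref{T:Leg} for $w\Lambda$ gives $M'\in\oK^\times$ and $\tpi=\beta\det P'/M'$. Hence Theorem~\ref{T:der} yields
\[
E_r^{[k]}(\zz)=\frac{wQ_k'}{\tpi\det P'}=\frac{M'}{\beta}\cdot\frac{\xi_1Q_k'}{(\det P')^2}.
\]
By Lemma~\ref{L:CM}, the right side is a homogeneous element of the rational function field $\oK(\xi_1,\dots,\xi_r)$ of degree $1+(r-1)-2r=-r$. If it is non-zero, it is therefore non-constant, and so transcendental over $\oK$.
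\end{proof}

\begin{thebibliography}{HYY26}

\bibitem[Bas17]{Bas17} D. Basson, \textit{A product formula for the higher rank Drinfeld discriminant function}, J. Number Theory \textbf{178} (2017), 190--200.

\bibitem[BBP24]{BBP} D. Basson, F. Breuer and R. Pink, \textit{Drinfeld modular forms of arbitrary rank}, Mem. Amer. Math. Soc. \textbf{304} (2024).

\bibitem[BP02]{BP02} W. D. Brownawell and M. A. Papanikolas, \textit{Linear independence of Gamma values in positive characteristic}, J. Reine Angew. Math. \textbf{549} (2002), 91--148.

\bibitem[Cha12]{Cha12} C.-Y. Chang, \textit{Special values of Drinfeld modular forms and algebraic independence}, Math. Ann. \textbf{352} (2012), 189--204.

\bibitem[CP12]{CP12} C.-Y. Chang and M. A. Papanikolas, \textit{Algebraic independence of periods and logarithms of Drinfeld modules}, with an appendix by B. Conrad, J. Amer. Math. Soc. \textbf{25} (2012), 123--150.

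\bibitem[CG22a]{CG22a} Y.-T. Chen and O. Gezmi\c{s}, \textit{On Drinfeld modular forms of higher rank and quasi-periodic functions}, Trans. Amer. Math. Soc. \textbf{375} (2022), 2387--2416. We refer to the text of arXiv:2101.11819, dated August 21, 2021.

\bibitem[CG22b]{CG22b} Y.-T. Chen and O. Gezmi\c{s}, \textit{On the partial derivatives of Drinfeld modular forms of arbitrary rank}, arXiv:2206.13997.

\bibitem[Fer25]{Fer25} G. H. Ferraro, \textit{A duality result about special functions for Drinfeld modules of arbitrary rank}, Res. Math. Sci. (2025), arXiv:2303.11468.

\bibitem[Gek88]{Gek88} E.-U. Gekeler, \textit{On the coefficients of Drinfeld modular forms}, Invent. Math. \textbf{93} (1988), 667--700.

\bibitem[Gek89]{Gek89} E.-U. Gekeler, \textit{Quasi-periodic functions and Drinfeld modular forms}, Compositio Math. \textbf{69} (1989), 277--293.

\bibitem[Gek90]{Gek90} E.-U. Gekeler, \textit{De Rham cohomology and the Gauss--Manin connection for Drinfeld modules}, in: $p$-adic analysis (Trento, 1989), Lecture Notes in Math. \textbf{1454}, Springer, 1990, 223--255.

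\bibitem[Gek17]{Gek17} E.-U. Gekeler, \textit{On Drinfeld modular forms of higher rank}, J. Th\'eor. Nombres Bordeaux \textbf{29} (2017), 875--902.

\bibitem[GP19]{GP19} O. Gezmi\c{s} and M. A. Papanikolas, \textit{The de Rham isomorphism for Drinfeld modules over Tate algebras}, J. Algebra \textbf{525} (2019), 454--496.

\bibitem[Gos96]{Gos96} D. Goss, \textit{Basic structures of function field arithmetic}, Springer, Berlin, 1996.

\bibitem[Ham03]{Ham03} Y. Hamahata, \textit{The values of $J$-invariants for Drinfeld modules}, Manuscripta Math. \textbf{112} (2003), 93--108.

\bibitem[HYY26]{HYY26} C. Hu, S. S.-T. Yau and L. Yu, \textit{Pellarin's identity, Carlitz period, and Anderson generating functions over arbitrary curves}, arXiv:2610.03134.

\bibitem[Pel08]{Pel08} F. Pellarin, \textit{Aspects de l'ind\'ependance alg\'ebrique en caract\'eristique non nulle}, S\'eminaire Bourbaki, Ast\'erisque \textbf{317} (2008), 205--242.

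\bibitem[Pel12]{Pel12} F. Pellarin, \textit{Values of certain $L$-series in positive characteristic}, Ann. of Math. (2) \textbf{176} (2012), 2055--2093.

\bibitem[Pel14]{Pel14} F. Pellarin, \textit{Estimating the order of vanishing at infinity of Drinfeld quasi-modular forms}, J. Reine Angew. Math. \textbf{687} (2014), 1--42.

\bibitem[Pel19]{Pel19} F. Pellarin, \textit{From the Carlitz exponential to Drinfeld modular forms}, arXiv:1910.00322.

\bibitem[Per14]{Per14} R. B. Perkins, \textit{The Legendre determinant form for Drinfeld modules in arbitrary rank}, arXiv:1409.6693.

\bibitem[SS91]{SS91} P. Schneider and U. Stuhler, \textit{The cohomology of $p$-adic symmetric spaces}, Invent. Math. \textbf{105} (1991), 47--122.

\end{thebibliography}

\end{document}
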